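# A short proof of boundary regularity for area-minimizing hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an area-minimizing hypersurface in a Riemannian manifold is regular at every point of a $C^2$ boundary. We view the hypersurface as the branch cut of the polar angle around its boundary, and show that this angle obeys a maximum principle with one explicit barrier. The rest of the proof uses only classical interior theory and linear elliptic estimates.

## 1. Introduction

**Theorem.** *Let $\mathcal M$ be a smooth Riemannian manifold of dimension $n+1$, $n\ge2$. Let $T$ be a locally area-minimizing integer rectifiable $n$-current in $\mathcal M$ with $\partial T=[\![\Gamma]\!]$, where $\Gamma=\operatorname{spt}\partial T$ is an oriented embedded $C^2$ submanifold. Then every point of $\Gamma$ has a neighborhood $V$ in which one of the following holds.*

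1. *$V\cap\operatorname{spt}T$ is an embedded hypersurface with boundary $V\cap\Gamma$, of class $C^{1,\alpha}$ for every $\alpha<1$, and $T$ has multiplicity one.*
2. *$V\cap\operatorname{spt}T$ is a smooth embedded minimal hypersurface. It is divided by $\Gamma$ into two parts, on which $T$ has multiplicities $m$ and $m-1$ for some $m\geq2$.*

For $\mathcal M\subset\mathbb R^{n+k}$ and $\alpha=1/4$ this gives the main theorem of Steinbrüchel [St]. As in [St], the manifold boundary of the support is empty in case 2.

**Previous results.** Allard [Al] proved regularity at boundary points of density $1/2$. Hardt and Simon [HS] proved the theorem in Euclidean space. They also allow $C^{1,\alpha}$ boundaries, which neither [St] nor this paper treats. Steinbrüchel adapted their argument to Riemannian manifolds.

All complete proofs that I know follow [HS]. They compare height, cylindrical excess and spherical excess, construct harmonic blow-ups, blow these up again, prove a collapsing lemma, and deduce excess decay. The tangent cones are classified by an induction on dimension that uses the resulting regularity theorem.

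Recently Novack and Resende [NR] used barriers to bound the winding angle and to obtain a flat blow-up, even for anisotropic energies. They do not prove regularity at points with $m\ge2$, which is the main difficulty.

**What is new.** The contribution is the proof. It uses no excess estimate, no harmonic blow-up, no induction on dimension, and no boundary regularity theorem for minimal surfaces, not even Allard's. There are two new steps.

* Lemma 1 is a quantitative maximum principle for a branch $\vartheta$ of the polar angle that jumps exactly along $T$. It needs no information about $T$ near $\Gamma$.
* In Section 5, this principle and the interior Harnack inequality show that $\operatorname{osc}\vartheta-2\pi m$ decays like a power of the radius. This quantity controls the angle between the $m$ sheets of $T$. Distinct ordered minimal graphs cannot approach each other that fast, so the sheets coincide.

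**Borrowed ideas.** An angle function and a final argument of Hopf type appear in [HS], and rotation fields are used on boundary cones in [Al]. Barriers for the angle, and the use of its extreme values to locate a tangent half-plane, appear in [NR]. For the link between Plateau's problem and circle-valued maps and their liftings, see [BM, CL]. Lemma 1 is proved by sub-calibration, as in [DP]. The decay argument is modelled on Krylov's boundary gradient estimate [GT, Theorem 9.31].

## 2. Coordinates and standard facts

Fix a point of $\Gamma$. Choose smooth coordinates $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R^2$, centered and orthonormal at that point, in which $\Gamma=\{z=\gamma(y)\}$ and $D\gamma(0)=0$. Then replace $z$ by $z-\gamma(y)$. After this $C^2$ change of coordinates,
$$\Gamma=\{z=0\}.$$
The metric $g$ is now $C^1$, and $g(0)$ is the Euclidean metric $g_0$. Both $g$ and $Dg$ are Lipschitz in $z$, because the differential of the coordinate change does not depend on $z$.

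After a dilation we may assume that $T$ is minimizing in the coordinate ball $B_4$, and that $\frac12g_0\le g\le2g_0$ and $|Dg|\le1$ there. Put $\Sigma=\operatorname{spt}T$. The image $T_\rho$ of $T$ under $x\mapsto x/\rho$ is minimizing for the metric $g(\rho x)$. Constants $C$ may depend on $T$ and $g$, but never on the scale $\rho$. Constants $C_n$ depend only on $n$.

Write $z=(x_n,x_{n+1})=(r\cos\theta,r\sin\theta)$, with Euclidean polar frame $e_r,e_\theta$. We orient $n$-currents by a unit normal $\nu$, so that $\partial[\![E]\!]$ carries the outer normal of $E$. Let $H_t$ be the half-hyperplane $\{\theta=t\}$ with normal $e_\theta$. Replacing $T$ by $-T$ if necessary, we have $\partial H_t=\partial T=[\![\Gamma]\!]$ for all $t$.

If $R=R'+R''$ and $\|R\|=\|R'\|+\|R''\|$, we call $R'$ a *piece* of $R$. By the triangle inequality, pieces of minimizing currents are minimizing.

We use the following textbook facts. In (F1)–(F4), currents are integer rectifiable and of codimension one.

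**(F1) Decomposition** [Si, §27]. A current without boundary in a ball, or in $\mathbb R^{n+1}$, equals $\partial[\![f]\!]$ for an integer-valued $f\in BV_{\rm loc}$. It is the sum of the currents $\partial[\![\{f\ge i\}]\!]$, $i\in\mathbb Z$, and their masses add.

**(F2) Interior regularity** [Si, §§17, 37]. Let $R$ be minimizing. Locally in $\operatorname{spt}R\setminus\operatorname{spt}\partial R$ and for small $s$, one has $cs^n\le\|R\|(B_s(x))\le Cs^n$, with $c>0$ independent of $R$. This set is the disjoint union of a relatively closed set $\operatorname{sing}R$ with $\mathcal H^{n-1}(\operatorname{sing}R)=0$ and a smooth oriented embedded minimal hypersurface $\operatorname{reg}R$ of locally constant multiplicity.

**(F3) Compactness** [Si, §34]. Let $R_j$ be the images of a minimizing current under $x\mapsto(x-x_j)/\rho_j$, where $x_j\to0$ and $\rho_j\to0$. Suppose $R_j$ and $\partial R_j$ have locally bounded masses in an open set $O$. Then a subsequence converges in $O$ to a Euclidean minimizing current $R$, and $\|R_j\|\to\|R\|$.

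**(F4) Interior sheeting** [Si, §§24, 37]. If in addition $\partial R_j=0$ in $O$, the supports converge locally. If $R$ is also $k$ times a hyperplane, then on compact subsets of $O$, for large $j$, the current $R_j$ is a sum of $k$ ordered graphs. They are oriented like $R$ and tend to zero in $C^2$. An interior point with such a tangent cone is regular.

Fact (F4) is De Giorgi's theorem applied to the pieces in (F1), together with the strong maximum principle. It remains valid in our coordinates, because the rescalings of the coordinate change tend to the identity in $C^2$.

**(F5) Support and constancy** [Fe, 4.1.20, 4.1.31]. A locally flat $d$-chain with $\mathcal H^d$-null support is zero. A locally flat $d$-cycle supported in a connected oriented $d$-dimensional $C^1$ submanifold is a constant multiple of that submanifold.

For uniformly elliptic coefficients $a^{ij}$ we use the weak and strong maximum principles and two estimates.

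**(E1) Harnack inequality** [GT, Theorems 9.20, 9.22]. Suppose $v\ge0$ is $C^2$ and $|a^{ij}v_{ij}|\le K$ in a domain $\Omega$. For compact $\Omega'\subset\Omega$ we have $\max_{\Omega'}v\le C(\min_{\Omega'}v+K)$, where $C$ depends only on $\Omega$, $\Omega'$ and the ellipticity constants.

**(E2) Dirichlet problem** [GT, Theorems 9.5, 9.15]. Let $\Omega$ be smooth and bounded, and let $a^{ij}\in C(\overline\Omega)$. Suppose $v\in C^2(\Omega)\cap C(\overline\Omega)$ vanishes on $\partial\Omega$ and $a^{ij}v_{ij}$ is bounded. Then $v\in W^{2,p}(\Omega)$ for all $p<\infty$, so $v\in C^{1,\alpha}(\overline\Omega)$ for all $\alpha<1$.

## 3. The angle function and its maximum principle

By (F1), $T-H_0=\partial[\![f]\!]$ with $f$ integer-valued. Let $\theta_0\in(0,2\pi)$ be the branch of $\theta$ cut along $H_0$, and define
$$\vartheta=\theta_0+2\pi f\in BV_{\rm loc}(B_4).$$
The function $\theta_0$ drops by $2\pi$ across $H_0$. So on any open set that carries a smooth branch $\theta$,
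$$\frac{\vartheta-\theta}{2\pi}\ \text{ is integer-valued, and }\quad T=\partial\Big[\!\!\Big[\frac{\vartheta-\theta}{2\pi}\Big]\!\!\Big].\tag{1}$$
This has three consequences.

* Off $\Sigma$, the function $\vartheta$ is locally a smooth branch of $\theta$.
* When we cross $\operatorname{reg}T$ in the direction $\nu$, it drops by $2\pi$ times the multiplicity.
* It is locally bounded off $\Gamma$. Indeed, by (F1) and the lower mass bound in (F2), only finitely many superlevel sets of $(\vartheta-\theta)/2\pi$ have boundary meeting a given small ball away from $\Gamma$.

Suprema and infima of $\vartheta$ are taken off the null set $\Sigma$. For a constant $\delta=\delta(n)\in(0,1/8)$, fixed in the next proof, put
$$Q_\rho=\{|y|<\rho,\ r<\delta\rho\},\qquad Z_\rho=Q_\rho\cap\{r>\delta\rho/2\}.$$
The shell $Z_\rho$ stays away from $\Gamma$, so interior theory applies there.

**Lemma 1.** *For $0<\rho\le1$ and $0\le b\le1/\rho$,*
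$$(b+1)\sup_{Q_{\rho/2}}e^{\vartheta}\le\max\Big\{b\sup_{Q_\rho}e^{\vartheta},\ (b+3)\sup_{Z_\rho}e^{\vartheta}\Big\},\tag{2}$$
*where $0\cdot\infty=0$. The same holds for $-\vartheta$.*

*Proof.* The statement for $-\vartheta$ follows by reflecting $x_{n+1}$. Rescale $Q_\rho$ to $Q_1$, so that now $|Dg|\le\rho$. For $s\in(0,1)$ put
$$w=b+2-s+r/\delta-4|y|^2 .$$

*Step 1: the barrier.* Locally on $Q_1\setminus\Gamma$, let $F=we^\theta$. Then $dF=e^\theta(dw+w\,d\theta)$ does not vanish, as one sees by evaluating it on $e_r$. Changing the branch of $\theta$ multiplies $F$ by a positive constant. Hence
$$X=\nabla^gF/|\nabla^gF|_g$$
is a well-defined $C^1$ unit vector field on $Q_1\setminus\Gamma$. We claim that $\operatorname{div}_gX>0$ if $\delta$ is small.

Let $v=v_y+v_re_r+v_\theta e_\theta$ lie in $\ker dF$. Then
$$-wv_\theta/r=dw(v)=v_r/\delta-8y\cdot v_y .$$
The Euclidean Hessians of $r$ and $\theta$ are $D^2r(v,v)=v_\theta^2/r$ and $D^2\theta(v,v)=-2v_rv_\theta/r^2$. Therefore
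$$
\begin{aligned}
e^{-\theta}D^2F(v,v)&=D^2w(v,v)+\frac{2\,dw(v)\,v_\theta}{r}+\frac{wv_\theta^2}{r^2}-\frac{2wv_rv_\theta}{r^2}\\
&=\frac{v_\theta^2}{\delta r}-8|v_y|^2+\frac{dw(v)\,(v_\theta+2v_r)}{r}.
\end{aligned}
$$
Multiplying by $\delta r$ gives
$$\delta re^{-\theta}D^2F(v,v)\ge v_\theta^2+v_rv_\theta+2v_r^2-32\delta|v|^2 .$$
The Christoffel symbols of $g$ are bounded by $C_n\rho$, and $re^{-\theta}|dF|\le b+5\le6/\rho$. So the Riemannian Hessian satisfies
$$\delta re^{-\theta}\operatorname{Hess}_gF(v,v)\ge\tfrac12(v_r^2+v_\theta^2)-C_n\delta|v|^2 .$$

The hyperplane $\ker dF$ meets the $z$-plane nontrivially. It therefore has a $g$-orthonormal basis whose first vector lies in the $z$-plane. Summed over this basis, the right side is at least $\frac14-2nC_n\delta$. Fix $\delta$ so that this is positive. The trace of $\operatorname{Hess}_gF$ on $\ker dF$ equals $|\nabla^gF|_g\operatorname{div}_gX$, so the claim follows.

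*Step 2: comparison.* Let $\Lambda>0$ be the right side of (2). We may assume it is finite. Put
$$A=\{x\in Q_1: we^\vartheta>\Lambda\}.$$
We have $w\le b+3$ on $Q_1$, and $w\le b$ where $|y|^2\ge3/4$. So $A$ misses both $Z_1$ and $\{|y|^2\ge3/4\}$, and hence $A\Subset Q_1$.

The function $(w+s-\Lambda e^{-\vartheta})_+$ does not depend on $s$. It lies in $BV(Q_1)$, being a Lipschitz function of $(x,\vartheta)$. Since $A$ is the set where it exceeds $s$, the coarea formula shows that $A$ has finite perimeter for almost every $s$. Fix such an $s$. In the rest of the proof, normals and measures refer to $g$.

On $\partial^*A\setminus\Sigma$ the outer normal of $A$ is $-X$. Almost every point of $\partial^*A\cap\Sigma$ lies in $\operatorname{reg}T$, with outer normal $\pm\nu$. The sign is $+$. Otherwise $A$ would occupy the side into which $\nu$ points, so the limit of $we^\vartheta$ from that side would be at least $\Lambda$. The limit from the other side would then be at least $e^{2\pi}\Lambda$, and $A$ would occupy both sides.

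Thus subtracting $\partial[\![A]\!]$ from $T$ lowers the multiplicity by one on $\partial^*A\cap\Sigma$ and adds the surface $\partial^*A\setminus\Sigma$. Minimality gives
$$\mathcal H^n(\partial^*A\cap\Sigma)\le\mathcal H^n(\partial^*A\setminus\Sigma).$$
By the divergence theorem,
$$\int_A\operatorname{div}_gX\le\mathcal H^n(\partial^*A\cap\Sigma)-\mathcal H^n(\partial^*A\setminus\Sigma)\le0 .$$
The singularity of $X$ on $\Gamma$ is harmless here: cutting $X$ off between $r=\varepsilon$ and $r=2\varepsilon$ produces an error $O(\varepsilon^{-1}\varepsilon^2)$.

By Step 1, $A$ is a null set. So $we^\vartheta\le\Lambda$ on $Q_1\setminus\Sigma$. On $Q_{1/2}$ we have $w\ge b+1-s$. Letting $s\to0$ proves (2). ∎

Put $M(\rho)=\sup_{Q_\rho}\vartheta$ and $N(\rho)=\inf_{Q_\rho}\vartheta$.

**Corollary 2.** *For $\rho\le1/2$, both $M(\rho)$ and $N(\rho)$ are finite, and*
$$
\begin{aligned}
0\le M(\rho)-\sup_{Z_\rho}\vartheta&\le C\big(M(\rho)-M(\rho/2)+\rho\big),\\
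0\le\inf_{Z_\rho}\vartheta-N(\rho)&\le C\big(N(\rho/2)-N(\rho)+\rho\big).
\end{aligned}\tag{3}
$$

*Proof.* Finiteness is the case $b=0$, $\rho=1$ of Lemma 1. Let $\lambda=M(\rho)-\sup_{Z_\rho}\vartheta$. If $\lambda\le3\rho$, the first line is clear. Otherwise take $b=3/\lambda$. Then $(b+3)e^{-\lambda}=b(1+\lambda)e^{-\lambda}\le b$, so (2) reads $(b+1)e^{M(\rho/2)}\le be^{M(\rho)}$. That is,
$$\lambda/3\le e^{M(\rho)-M(\rho/2)}-1 .$$
The exponent is at most $M(1/2)-N(1/2)$, and the first line follows. The second is symmetric. ∎

## 4. The tangent cone

The next lemma is due to [HS]. We give a direct proof.

**Lemma 3.** *Every sequence $\rho_j\to0$ has a subsequence along which $T_{\rho_j}\to mH_t-(m-1)H_{t+\pi}$, for some $t\in\mathbb R$ and some integer $m\ge1$.*

*Proof. Step 1: a conical limit.* Let $\mu(\rho)$ be the Euclidean mass of $T$ in $B_\rho$, and let $\sigma(\rho)$ be that of its slice by $\partial B_\rho$. Compare $T\llcorner B_\rho$ with the cone over its boundary. Since $\Gamma$ is a linear subspace, it contributes no mass to this cone. So for almost every small $\rho$,
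$$\mu(\rho)\le(1+C\rho)\frac\rho n\sigma(\rho)\le(1+C\rho)\frac\rho n\mu'(\rho).$$
Hence $e^{nC\rho}\rho^{-n}\mu(\rho)$ is nondecreasing and has a finite limit as $\rho\to0$.

By (F3), a subsequence of $T_{\rho_j}$ converges to a Euclidean minimizer $T_0$ with $\partial T_0=[\![\Gamma]\!]$ and with $\rho^{-n}\|T_0\|(B_\rho)$ constant. For $T_0$ the inequalities above hold with $C=0$, so they are equalities. By the coarea formula, the position vector $x$ is then tangent to $\operatorname{reg}T_0$.

*Step 2: the angle is locally constant.* Construct an angle function for $T_0$ on $\mathbb R^{n+1}$ as in (1). Its limit $\psi$ from the side into which $\nu$ points is a single-valued smooth branch of $\theta$ on $\operatorname{reg}T_0$.

Let $\nabla$ denote the tangential gradient, and let $J=re_\theta=r^2D\theta$. Since $J$ is a Killing field and $\operatorname{reg}T_0$ is minimal,
$$\int J\cdot\nabla\xi\,d\|T_0\|=0$$
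for every Lipschitz $\xi$ with compact support in $\operatorname{reg}T_0$. Take $\xi=\zeta\varphi\arctan\psi$. Here $\varphi\ge0$ is a smooth compactly supported function of $|x|$, and $0\le\zeta\le1$ cuts off $\Gamma\cup\operatorname{sing}T_0$. We have $J\cdot\nabla\varphi=0$, because $x$ is tangent and $J\cdot x=0$. Therefore
$$\int\zeta\varphi\,\frac{r^2|\nabla\theta|^2}{1+\psi^2}\,d\|T_0\|\le\frac\pi2\int\varphi\,r|\nabla\zeta|\,d\|T_0\| .$$

The right side can be made arbitrarily small while $\zeta=1$ on any given compact subset of $\operatorname{reg}T_0$. To see this, first cut off between $r=\varepsilon$ and $r=2\varepsilon$. This costs at most $C\|T_0\|(\operatorname{spt}\varphi\cap\{0<r\le2\varepsilon\})$, which tends to $0$. Then cover $\operatorname{sing}T_0\cap\operatorname{spt}\varphi\cap\{r\ge\varepsilon\}$ by finitely many small balls of radii $s_i$, and cut off on their doubles. By (F2) this costs at most $C\sum s_i^{n-1}$, which can be made as small as we like. Hence $\nabla\theta=0$ on $\operatorname{reg}T_0$.

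*Step 3: the half-hyperplanes.* By Step 2, each component of $\operatorname{reg}T_0$ is open and closed in some $H_t\setminus\operatorname{sing}T_0$. That set is connected, since $\mathcal H^{n-1}(\operatorname{sing}T_0)=0$. As the mass is locally finite, $T_0=\sum k_iH_{t_i}$ is a finite sum over distinct half-hyperplanes, with nonzero integers $k_i$. Taking boundaries gives $\sum k_i=1$.

If $k_i>0>k_j$, then $H_{t_i}-H_{t_j}$ is a piece of $T_0$, so it is minimizing and has no boundary. By (F2) it cannot have a corner along $\Gamma$. Thus $t_j\equiv t_i+\pi$ modulo $2\pi$. So either the sum has one term, or it has two opposite ones. ∎

**Lemma 4.** *After rotating the $z$-plane and subtracting the corresponding constant from $\vartheta$, we have, as $\rho\downarrow0$,*
$$T_\rho\to mH_0-(m-1)H_\pi,\qquad M(\rho)\downarrow2\pi m,\qquad N(\rho)\uparrow0 .\tag{4}$$

*Proof.* The monotone functions $M$ and $N$ have finite limits $M_0$ and $N_0$. By (3), these are also the limits of $\sup_{Z_\rho}\vartheta$ and $\inf_{Z_\rho}\vartheta$.

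Take a convergent sequence as in Lemma 3. By (F4), in $Z_{\rho_j}$ the current $T$ consists of $m$ graphs close to $H_t$ and $m-1$ graphs close to $-H_{t+\pi}$. Follow $\vartheta$ once around a circle $\{y,r\text{ constant}\}$ in $Z_{\rho_j}$, in the direction $e_\theta$, starting just after the $m$ graphs. It increases with $\theta$, jumps up by $2\pi$ at each of the $m-1$ graphs, and finally drops by $2\pi$ at each of the $m$ graphs. In particular:

$(*)$ On each such circle, $\vartheta$ approaches its supremum just before the $m$ graphs and its infimum just after them.

It follows that, for some integers $l_j$,
$$\inf_{Z_{\rho_j}}\vartheta=t+2\pi l_j+o(1),\qquad\sup_{Z_{\rho_j}}\vartheta=t+2\pi(l_j+m)+o(1).$$
Hence $t\equiv N_0$ modulo $2\pi$ and $2\pi m=M_0-N_0$. So the limit does not depend on the sequence. Rotate so that $N_0=0$. ∎

From now on we write
$$\omega(\rho)=M(\rho)-N(\rho)-2\pi m .$$
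By (4), $\omega\ge0$ and $\omega(\rho)\downarrow0$. We also write $x=(x',x_{n+1})$, with $x'=(y,x_n)$.

## 5. Two-sided points: $m\ge2$

For $0<\varepsilon<1$ let $K_\varepsilon=\{x'\in\mathbb R^n:x_n>\varepsilon|x'|\}$. Apply (F4) at every small scale, using (4). In a neighborhood of $0$ depending on $\varepsilon$, the part of $T$ in $\{x'\in K_\varepsilon,\ |x_{n+1}|<|x'|\}$ is then the sum of the graphs of $C^2$ functions $u_1\le\dots\le u_m$. The ordering makes the graphs obtained at different scales agree. Moreover,
$$|u_k|/|x'|+|Du_k|+|x'|\,|D^2u_k|\to0\qquad\text{as }x'\to0\text{ in }K_\varepsilon .\tag{5}$$
Use the branch $|\theta|<\pi/2$ in this region. By (1) and (4), $\vartheta=\theta+2\pi m$ just below the graph of $u_1$, and $\vartheta=\theta$ just above the graph of $u_m$.

Each $u_k$ solves the minimal surface equation of $g$, which has the form
$$a^{ij}(x',u,Du)\,u_{ij}=a^0(x',u,Du).\tag{6}$$
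Here $(a^{ij})$ is the inverse of the induced metric, and $a^0$ is linear in the Christoffel symbols. For $|Du|\le1$ the equation is uniformly elliptic. Its coefficients are bounded, and are Lipschitz in $(u,Du)$ because $g$ and $Dg$ are Lipschitz in $z$. The matrix $(a^{ij})$ is continuous and equals the identity at $(0,0,0)$.

Put $v=u_m-u_1\ge0$.

### Step 1. For some $\beta>0$, we have $v(se_n)\le Cs^{1+2\beta}$ for small $s>0$.

Fix a small $\rho$. Put $p=M(2\rho)-2\pi m$ and $q=-N(2\rho)$. These numbers are small and nonnegative, and $p+q=\omega(2\rho)$. Consider
$$\Omega=\{|y|<2\rho,\ \tfrac14\delta\rho<x_n<\tfrac32\delta\rho\},\qquad\Omega'=\{|y|\le\rho,\ \tfrac13\delta\rho\le x_n\le\delta\rho\}.$$
Let $\phi_k=\arctan(u_k/x_n)$ be the value of $\theta$ on the $k$-th graph. The graphs over $\Omega$ lie in $Q_{2\rho}$, so $\phi_1\le p$ and $\phi_m\ge-q$ on $\Omega$. Thus
$$v^+=x_n\tan p-u_1,\qquad v^-=u_m+x_n\tan q$$
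are nonnegative on $\Omega$. By (6), each satisfies an inequality $|a^{ij}v^\pm_{ij}|\le C$. The rescaled Harnack inequality (E1) gives
$$v^\pm(\delta\rho e_n)\le C\big(\min_{\Omega'}v^\pm+\rho^2\big).\tag{7}$$

By $(*)$, we have $\sup_{Z_\rho}\vartheta\le2\pi m+\max_{\Omega'}\phi_1$. Together with (3), this yields
$$
\begin{aligned}
\min_{\Omega'}v^+&\le C\rho\big(p-\max_{\Omega'}\phi_1\big)\\
&\le C\rho\big(M(2\rho)-\sup_{Z_\rho}\vartheta\big)\\
&\le C\rho\big(M(2\rho)-M(\rho/2)+\rho\big).
\end{aligned}
$$
In the same way, $\min_{\Omega'}v^-\le C\rho\big(N(\rho/2)-N(2\rho)+\rho\big)$.

On the other hand, $v^++v^-\ge x_n\,\omega(2\rho)+v$. Adding the two inequalities (7) therefore gives
$$\delta\,\omega(2\rho)+\frac{v(\delta\rho e_n)}{\rho}\le C\big(\omega(2\rho)-\omega(\rho/2)+\rho\big).\tag{8}$$
We may take $C\ge1$. Since $v\ge0$, inequality (8) implies
$$\omega(\rho/2)\le(1-\delta/C)\,\omega(2\rho)+\rho .$$
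Iterating, we get $\omega(\rho)\le C\rho^{2\beta}$ for some $\beta\in(0,1/2)$. Inserting this into (8) gives the bound on $v$.

### Step 2. For every small $\varepsilon$, the function $v$ vanishes near $0$ in $K_\varepsilon$.

Let $\varepsilon$ be so small that $\beta(1-\varepsilon)^2>(n-1)\varepsilon$. We work in $K_{\varepsilon/2}\cap B_{2s}$, with $s$ small. Subtracting the equations (6) for $u_m$ and $u_1$ gives
$$|a^{ij}v_{ij}|\le c\,(|Dv|+v),\qquad c=C(1+|D^2u_1|),$$
with $a^{ij}$ evaluated along $u_m$. Put $\mathbf b=-c\,Dv/|Dv|$, with $\mathbf b=0$ where $Dv=0$. Then
$$Lv:=a^{ij}v_{ij}+\mathbf b\cdot Dv-cv\le0 .$$
By (5), as $x'\to0$ the matrix $(a^{ij})$ tends to the identity and $|\mathbf b|\le c=o(1/|x'|)$.

On $K_\varepsilon$ let $\tau=x_n-\varepsilon|x'|$ and $h=\tau^{1+\beta}$. We have $0<\tau\le|x'|$, $|D\tau|\ge1-\varepsilon$ and $\Delta\tau=-(n-1)\varepsilon/|x'|$. So, as $x'\to0$,
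$$\frac{Lh}{(1+\beta)\tau^{\beta-1}}=\beta|D\tau|^2+\tau\Delta\tau+o(1)\ge\beta(1-\varepsilon)^2-(n-1)\varepsilon+o(1).$$
Hence $Lh>0$ in $K_\varepsilon\cap B_s$ if $s$ is small.

By the strong maximum principle, either $v\equiv0$ or $v>0$ in $K_{\varepsilon/2}\cap B_{2s}$. Suppose $v>0$. Since $h$ vanishes on $\partial K_\varepsilon$, there is $\eta>0$ such that $v\ge\eta h$ on $\partial(K_\varepsilon\cap B_s)$; at the vertex both functions extend continuously by $0$. The weak maximum principle gives $v\ge\eta h$ inside. Then
$$v(te_n)\ge\eta(1-\varepsilon)^{1+\beta}t^{1+\beta}\qquad(0<t<s),$$
which contradicts Step 1. So $v\equiv0$, and all $m$ graphs coincide.

### Step 3. Removing the boundary.

Let $G$ be the set of points of $\operatorname{reg}T$ with multiplicity $m$, and put $S=\frac1mT\llcorner G$. The set $G$ is a union of components of $\operatorname{reg}T$, so $\partial S$ is supported in $\Gamma\cup\operatorname{sing}T$. By (F2) and (F5), $\partial S$ vanishes off $\Gamma$, and $\partial S=k[\![\Gamma]\!]$ for a constant $k$.

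Fix a compact set disjoint from $\Gamma$, and let $\rho$ be small. By Step 2, on this set $T_\rho$ consists of one graph of multiplicity $m$ near $H_0$, together with $m-1$ graphs near $H_\pi$. The rescaled current $S_\rho$ retains only the first graph, with multiplicity one. No mass concentrates on $\Gamma$, because $\|S_\rho\|\le\|T_\rho\|$ and the limit of $\|T_\rho\|$ gives $\Gamma$ measure zero. Hence $S_\rho\to H_0$, and so $k=1$.

Therefore $R=T-S$ has no boundary. It is a piece of $T$, so it is minimizing. Since $m\ge2$, we have $\operatorname{spt}R=\Sigma$. Its tangent cone at $0$ is $(m-1)(H_0-H_\pi)$, a multiple of a hyperplane.

By (F4), $\Sigma$ is a smooth embedded minimal hypersurface of $\mathcal M$ near $0$. It contains $\Gamma$, which divides it locally into two parts. By (F5) and (4), the multiplicities of $T$ on these parts are $m$ and $m-1$. This is case 2 of the Theorem.

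## 6. One-sided points: $m=1$

By (4), we have $-\omega(\rho)\le\vartheta\le2\pi+\omega(\rho)$ in $Q_\rho$. Let $\rho$ be small. Outside the wedge $\{|\theta|\le\omega(\rho)\}$, these bounds force $\vartheta$ to be the branch of $\theta$ with values in $(0,2\pi)$. By (1), $\Sigma\cap Q_\rho$ lies in the closed wedge.

In $Q_\rho\cap\{x_n>0\}$, use the branch $|\theta|<\pi/2$. There $(\vartheta-\theta)/2\pi$ takes only the values $0$ and $1$, so
$$T=\partial[\![E]\!],\qquad\{\theta<-\omega(\rho)\}\subset E\subset\{\theta\le\omega(\rho)\}.$$

Take any points $x^j\in H_0$ with $x^j\to0$. Rescale the ball of center $x^j$ and radius $x^j_n$ to the unit ball. Since $\omega(\rho)\to0$, the rescaled sets $E$ converge to the lower half-ball. Their perimeters are locally bounded, by comparison with spheres. So (F3) and (F4) apply, with $k=1$.

It follows that, near $0$, the set $\Sigma\setminus\Gamma$ is the multiplicity-one graph of a $C^2$ function $u$ on a half-ball $B_s^+=\{|x'|<s,\ x_n>0\}$, with
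$$|u|\le x_n,\qquad|Du|\le1,\qquad Du(x')\to0\ \text{ as }x'\to0 .$$

In particular, the tangent planes of $\Sigma\setminus\Gamma$ have a limit at any boundary point with $m=1$. This statement does not depend on coordinates. Every point of $\Gamma$ near $0$ also has $m=1$, because the wedge contains no hyperplane. So, after decreasing $s$, both $u$ and $Du$ extend continuously to $\overline{B_s^+}$, with $u=0$ on $\{x_n=0\}$.

Equation (6) is now a linear equation for $u$ with continuous leading coefficients and bounded right side. Choose a smooth domain $\Omega$ with $B_{s/2}^+\subset\Omega\subset B_s^+$. Choose $\zeta\in C_c^\infty(B_{s/2})$ equal to $1$ near $0$. Then $\zeta u$ vanishes on $\partial\Omega$, and $a^{ij}(\zeta u)_{ij}$ is bounded. By (E2), $\zeta u\in C^{1,\alpha}(\overline\Omega)$ for every $\alpha<1$.

Our coordinates are $C^2$, so near $0$ the set $\Sigma$ is a $C^{1,\alpha}$ hypersurface of $\mathcal M$ with boundary $\Gamma$. This is case 1, and the Theorem is proved. ∎
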